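# Multiple Landau level filling for 2D fermions: singular potentials and the exchange-correlation correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ interacting fermions on a two-dimensional torus, in a magnetic field such that finitely many Landau levels are full and one is partially filled. We prove Périce's mean-field limit for all $\hbar\gg N^{-1/2}$ and for integrable potentials, under conditions on their negative parts. The condition on the external potential is optimal on the $L^p$ scale, and the result contains the extension conjectured in his paper. For Coulomb and Riesz interactions we then obtain the next term of the energy. It is a local density approximation built on the homogeneous, correlated quantum Hall gas.

## 1. Context and result

### 1.1 Model

We study fermions in the regime of the quantum Hall effect: $q$ Landau levels are full, the next one is partially filled, and the gap between levels dominates the potential energy. The mean-field theory of two-dimensional Coulomb systems in strong fields goes back to Lieb, Solovej and Yngvason [LSY]. Other interactions and scalings are treated in [FLS, FM, G]. The present regime was introduced by Périce [P]; see [PR] for a dynamical counterpart.

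The main theorem of [P] gives the energy per particle up to $o(1)$. It assumes $N^{-1/2}\ll\hbar\ll N^{-1/4}$, square integrable potentials, a radial interaction, and a rate of convergence for the filling factor. This excludes the Coulomb interaction, and [P] conjectures that the positive parts of the potentials need only be integrable. Moreover, the limit model is electrostatic, so it does not see the correlations responsible for the fractional quantum Hall effect. We address both points.

**Notation 1.1 (Model).** Let $\mathbb T=\mathbb R^2/\mathbb Z^2$; other side lengths reduce to this one by dilation. Set
$$\mathscr L=(i\hbar\nabla+bA)^2,\qquad A(x)=(-x_2,0),\qquad \ell=\sqrt{\hbar/b},\qquad d=\frac1{2\pi\ell^2},$$
and assume $d\in\mathbb N^*$. The magnetic translations are $\tau_zu(x)=e^{-iz_2x_1/\ell^2}u(x-z)$, and one-body wave functions satisfy $\tau_vu=u$ for $v\in\mathbb Z^2$. The eigenvalues of $\mathscr L$ are $\hbar b(2n+1)$, with multiplicity $d$ and projectors $\Pi_n$. For real $V,w\in L^1(\mathbb T)$ with $w$ even, $E_N^0$ is the infimum of the quadratic form of
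$$\mathscr H_N=\sum_{j=1}^N\big(\mathscr L_j+V(x_j)\big)+\frac2{N-1}\sum_{j<l}w(x_j-x_l)$$
over normalised antisymmetric $H^1$ functions.

The one-body density matrix $\gamma$, the density $\rho$ and the pair density $\rho^{(2)}$ of a state are normalised to $N$, $N$ and $N(N-1)$. On $\mathbb T$, $|x|$ is the distance to the origin. We write $\hat f(\xi)=\int fe^{-i\xi\cdot x}$.

**Notation 1.2 (Scaling).** We let $N\to\infty$ with $\nu_N:=N/d\to\nu\in(0,\infty)$. We may assume that $q\le\nu_N\le q+1$ for a fixed $q\in\mathbb N$, splitting the sequence in two if $\nu$ is an integer. Put $P_<=\sum_{n<q}\Pi_n$ and $P_>=\sum_{n>q}\Pi_n$. The ground state energy for $V=w=0$ is
$$E_N^{\rm free}=\hbar b\big((2q+1)N-q(q+1)d\big).$$

Since $\hbar b=2\pi d\hbar^2$, the condition $\hbar b\to\infty$ is the same as $\hbar\gg N^{-1/2}$.

### 1.2 Limit models

**Notation 1.3 (Mean-field model).** On $\mathcal D_\nu=\{\theta:\ 0\le\theta\le1,\ \int_{\mathbb T}\theta=\nu-q\}$ define
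$$\mathcal E_\nu[\theta]=\frac1\nu\int V(q+\theta)+\frac1{\nu^2}\iint w(x-y)\,(q+\theta(x))(q+\theta(y))\,dx\,dy,\qquad E^{\rm MF}(\nu)=\min_{\mathcal D_\nu}\mathcal E_\nu .$$

Here $\theta$ is the local filling of level $q$. The minimum exists by weak-$*$ compactness. For $\nu=q+r$ it equals $E_V^{q,r}+E_w^{q,r}+E^0_{qLL}$ in the notation of [P].

For $0<s<2$ and $c_s=1/\Gamma(s/2)$, the periodic Riesz potential is
$$w_s(x)=c_s\int_0^\infty t^{s/2-1}\Big(\sum_{v\in\mathbb Z^2}e^{-t|x+v|^2}-\frac\pi t\Big)dt .$$
It has mean zero and satisfies $w_s(x)=|x|^{-s}+O(1)$. For $\xi\ne0$ we have $\hat w_s(\xi)=C_s|\xi|^{s-2}$, where $C_s|\xi|^{s-2}$ is the Fourier transform of $|x|^{-s}$ on $\mathbb R^2$. The Coulomb case is $s=1$.

**Notation 1.4 (Homogeneous gas).** A superscript $\infty$ refers to the plane with $\ell=1$. For $\theta\in[0,1]$ let $\gamma^\infty_\theta=P_<^\infty+\theta\,\Pi_q^\infty$. Consider the algebra of canonical anticommutation relations (CAR) over $L^2(\mathbb R^2)$, see [BR]. Let $\mathcal S_\theta$ be the set of its states that have one-body density matrix $\gamma_\theta^\infty$ and are invariant under global phase changes and magnetic translations. With $p_x=\gamma_1^\infty(\cdot,x)$, the pair density of $\omega\in\mathcal S_\theta$ is the bounded continuous function
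$$\rho_\omega^{(2)}(x-y)=\omega\big(a^*(p_x)a^*(p_y)a(p_y)a(p_x)\big).$$
Define
$$G_t(\omega)=2\pi\int_{\mathbb R^2} e^{-t|z|^2}\Big(\rho^{(2)}_\omega(z)-\Big(\frac{q+\theta}{2\pi}\Big)^2\Big)dz,\qquad \mathcal W(\omega)=c_s\int_0^\infty t^{s/2-1}G_t(\omega)\,dt,$$
$$e_{\rm xc}(q+\theta)=\inf_{\omega\in\mathcal S_\theta}\mathcal W(\omega),\qquad e_{\rm HF}(q+\theta)=-2\pi\int_{\mathbb R^2}\frac{|\gamma_\theta^\infty(z,0)|^2}{|z|^s}\,dz .$$

Thus $\mathcal W$ is $2\pi$ times the integral of $|z|^{-s}$ against the truncated pair density, whenever that integral converges absolutely. We show in Section 5 that $\mathcal W$ is well defined and that $-C\le e_{\rm xc}\le e_{\rm HF}$, with $e_{\rm xc}=e_{\rm HF}$ at integer fillings.

### 1.3 Main results

**Theorem 1.5 (Mean-field limit).** *Let $\hbar b\to\infty$ and $V,w\in L^1(\mathbb T)$. Assume that*

* **(V)** *$V_-\in L^p$ for some $p\in(1,2]$ such that $\liminf\hbar^2N^{p-1}>0$;*
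* **(w)** *on $[-\frac12,\frac12]^2$ we have $w_-\le W_1+W_2$, with $W_1\in L^2$ and with $W_2\in L^1(\mathbb R^2)$ radial.*

*Then*
$$E_N^0=E_N^{\rm free}+NE^{\rm MF}(\nu)+o(N).$$
*For states of energy $E_N^0+o(N)$, every limit point of the law of $d^{-1}\sum_j\delta_{x_j}$ is concentrated on the measures $(q+\theta)\,dx$ with $\theta$ a minimiser of $\mathcal E_\nu$.*

*Condition* (V) *is optimal. If $1<p<2$ and $\liminf\hbar^2N^{p-1}=0$, there is $V\le0$ in $L^p$ such that, for $w=0$, $\liminf\,(E_N^0-E_N^{\rm free})/N=-\infty$.*

For $p=2$ the restriction on $\hbar$ in (V) is automatic. Hence the conjecture of [P] holds, with no upper bound on $\hbar$ and no symmetry assumption on $w$. If $w$ is radial and bounded near the corner $(\frac12,\frac12)$, integrability is enough whatever its sign. The rate $N/d=\nu+o(1/\hbar b)$ assumed in [P] serves only to replace $E_N^{\rm free}/N$ by the term $\hbar bE^{q,r}$ used there.

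**Theorem 1.6 (Exchange-correlation correction).** *Let $0<s<2$, $w=w_s$ and $V\in H^{2-s}\cap L^\infty(\mathbb T)$. Let $\theta_*$ be the unique minimiser of $\mathcal E_\nu$. There is $C_0=C_0(V,s,\nu)$ such that, if $\hbar b\ge C_0$,*
$$E_N^0=E_N^{\rm free}+NE^{\rm MF}(N/d)+\frac{\ell^{-s}}{\nu}\int_{\mathbb T}e_{\rm xc}\big(q+\theta_*(x)\big)\,dx+o(\ell^{-s}).$$

The integral is strictly negative and $\ell^{-s}\sim(2\pi N/\nu)^{s/2}$. So the error of mean-field theory is exactly of order $N^{s/2}$, which is $\sqrt N$ for the Coulomb interaction. Nothing is assumed about the regularity of $\theta_*$ or about the phase of the homogeneous gas.

**Corollary 1.7 (Thermodynamic limit in a Landau level).** *Among $N$-particle states whose levels $n<q$ are full and whose levels $n>q$ are empty,*
$$\lim_{N\to\infty}\frac{\ell^s}N\,\min\Big\langle\sum_{j<l}w_s(x_j-x_l)\Big\rangle=\frac{e_{\rm xc}(\nu)}{2\nu}.$$

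For $s=1$ this is the usual torus problem of the fractional quantum Hall effect. At $\nu=1$ the limit is the familiar value $-\sqrt{\pi/8}$.

A local density approximation of this kind is used for quantum Hall systems in the physics literature [FGV, HLJ]. To our knowledge it had not been derived from the many-body problem. The closest rigorous results have no Landau quantisation. They are the Dirac exchange correction at high density [Ba, GS], the next order for classical Coulomb and Riesz gases [SS, PS, CP], and the theory of the uniform electron gas [LLS1, LLS2, C]. We borrow the averaging of blown-up states from [SS, PS], the gluing of independent cells from [LLS1, LLS2], and Onsager's positivity argument as used in [LN].

Theorem 1.6 is restricted to the kernel $w_s$ and gives no rate for the remainder. We do not compute $e_{\rm xc}$ at fractional filling.

### 1.4 Organisation of the paper

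Section 2 collects estimates on the projectors, and Section 3 bounds singular potentials by the kinetic energy. Theorem 1.5 is proved in Section 4. Section 5 studies the homogeneous gas, and Section 6 proves Theorem 1.6. The appendix contains the proofs of two technical lemmas. Constants never depend on $N$ or $\hbar$, and $N$ is always large.

## 2. Projectors on Landau levels

On the plane, $|\Pi_n^\infty(z,0)|=\frac1{2\pi}|L_n(|z|^2/2)|e^{-|z|^2/4}$, with $L_n$ the Laguerre polynomial. The kernel of $\Pi_n$ is obtained from $\Pi_n^\infty$ by rescaling and summing over the translations $\tau_v$, $v\in\mathbb Z^2$. Hence, for $n\le q$,
$$\begin{gathered}|\Pi_n(x,y)|\le Cd\,e^{-c|x-y|^2/\ell^2},\qquad \Pi_n(x,x)=d+O(e^{-cd}),\\ |\Pi_n(x,y)|^2=d\,\eta_n(x-y)+O(e^{-cd}).\end{gathered}\tag{2.1}$$
Here $\eta_n$ is the periodisation of the radial probability density $2\pi\ell^{-2}|\Pi_n^\infty(\cdot/\ell,0)|^2$. The Schur test, and the bound $\|f(\cdot+z)-f\|_2\le C|z|^\beta\|f\|_{H^\beta}$ for $0<\beta\le1$, give
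$$\|[\Pi_n,f]\|\le C\ell\|\nabla f\|_\infty,\qquad\|[\Pi_n,f]\|_{\rm HS}^2\le Cd\,\ell^{2\beta}\|f\|_{H^\beta}^2.\tag{2.2}$$

**Notation 2.1 (Excitations).** For an $N$-particle state, set
$$K=\operatorname{Tr}\mathscr L\gamma-E_N^{\rm free},\qquad N_{\rm ex}=\operatorname{Tr}P_>\gamma+\operatorname{Tr}P_<(1-\gamma),\qquad\mathcal R=\gamma-P_<-\Pi_q\gamma\Pi_q .$$

**Lemma 2.2 (Control of excitations).** *We have $K\ge2\hbar bN_{\rm ex}$ and $K\ge c\operatorname{Tr}\mathscr LP_>\gamma P_>$. Moreover, for $0<\beta\le1$,*
$$\operatorname{Tr}|\mathcal R|\le C\sqrt{dN_{\rm ex}},\qquad|\operatorname{Tr}f\mathcal R|\le(1+\|f\|_\infty)N_{\rm ex}+Cd\,\ell^{2\beta}\|f\|^2_{H^\beta}.$$

*Proof.* The first two bounds follow from
$$K=2\hbar b\sum_{n>q}(n-q)\operatorname{Tr}\Pi_n\gamma+2\hbar b\sum_{n<q}(q-n)\operatorname{Tr}\Pi_n(1-\gamma).$$
Decompose $\mathcal R$ into blocks along $P_<,\Pi_q,P_>$. The diagonal blocks have total trace norm $N_{\rm ex}\le Cd$. The off-diagonal blocks have rank at most $Cd$. Their Hilbert–Schmidt norms are at most $\sqrt{N_{\rm ex}}$, because $\|\gamma P_>\|_{\rm HS}^2+\|(1-\gamma)P_<\|_{\rm HS}^2\le N_{\rm ex}$. We conclude by the Cauchy–Schwarz inequality and (2.2). ∎

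We use Lieb's variational principle [Li] in the following form. If $0\le\gamma\le1$ and $\operatorname{Tr}\gamma=N$, there is a mixed $N$-particle state with one-body density matrix $\gamma$ and with
$$\rho^{(2)}(x,y)\le\rho(x)\rho(y)-|\gamma(x,y)|^2.\tag{2.3}$$
We apply it to $\gamma=P_<+\Pi_q\vartheta\Pi_q$ with $\vartheta\in\mathcal D_{\nu_N}$, for which $K=0$. By (2.1) the trace is $N+O(e^{-cd})$, and it is exactly $N$ if $\nu_N$ is an integer. Otherwise we make it exactly $N$ by multiplying $\vartheta$ or $1-\vartheta$ by a factor $1-O(e^{-cd})$. This affects none of the estimates below.

## 3. Kinetic energy inequalities

Let $D=i\nabla+\ell^{-2}A$, so that $\mathscr L=\hbar^2D^2$ and $D$ depends only on $d$. The Lieb–Thirring inequality on the magnetic torus [P, Section 4] states that
$$\int\rho_\gamma^2\le C\operatorname{Tr}D^2\gamma\qquad(0\le\gamma\le1).\tag{3.1}$$
For an $N$-particle state put $T=\operatorname{Tr}D^2\gamma$. Since $D^2\ge\ell^{-2}$, we have, when $\hbar b\ge1$,
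$$cN^2\le N\ell^{-2}\le T\le CN(N+K).\tag{3.2}$$

### 3.1 External potentials

**Proposition 3.1.** *If $1<p\le2$ and $\hbar^2N^{p-1}\ge c$, then $\int|U|\rho\le C\|U\|_p(N+K)$.*

*Proof.* Let $\rho_>$ be the density of $P_>\gamma P_>$, and let $T_>=\operatorname{Tr}D^2P_>\gamma P_>$. By (2.1), $\rho\le Cd+2\rho_>$. Put $u=\sqrt{\rho_>}$. Then $\|u\|_4^4\le CT_>$ by (3.1), and $\|u\|_{H^1}^2\le CT_>$ by the diamagnetic and Hoffmann-Ostenhof inequalities. The Gagliardo–Nirenberg inequality gives
$$\|\rho_>\|_{p'}=\|u\|_{2p'}^2\le C\|u\|_4^{4/p'}\|u\|_{H^1}^{2-4/p'}\le CT_>^{1/p}.$$
By Lemma 2.2, $T_>\le CK/\hbar^2\le CKN^{p-1}$. Hence $T_>^{1/p}\le C(N+K)$, and Hölder's inequality concludes. ∎

### 3.2 Interactions

**Proposition 3.2.** *Let $W_1\in L^2(\mathbb T)$, and let $W_2\in L^1(\mathbb R^2)$ be radial and supported in the unit disc. If $0\le W\le W_1+W_2$ on $[-\frac12,\frac12]^2$, then*
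$$\Big\langle\sum_{j\ne l}W(x_j-x_l)\Big\rangle\le C\big(\|W_1\|_2+\|W_2\|_1\big)\,T .$$

*Proof.* We may assume $W_1,W_2\ge0$. For $W_1$, freeze $x_l$ and apply (3.1) to the other particles. This gives the bound $CN\|W_1\|_2\sqrt T$, and $N\le C\sqrt T$. We treat $W_2$ in two steps.

*Step 1: discs.* We use local exclusion, as in [DL, LS]. Tile $\mathbb T$ by squares $Q$ of side $h\le\ell$, and let $n_Q$ be the number of particles in $Q$. In a suitable gauge on $Q$,
$$\|\nabla u\|_{L^2(Q)}^2\le2\|Du\|_{L^2(Q)}^2+Ch^2\ell^{-4}\|u\|^2_{L^2(Q)}.$$
The $n$ lowest Neumann eigenvalues of $Q$ sum to at least $cn(n-1)/h^2$. Therefore, by (3.2),
$$\sum_Q\langle n_Q(n_Q-1)\rangle\le Ch^2(T+N\ell^{-2})\le Ch^2T .$$
For $h>\ell$, subdivide into squares $Q'$ of side comparable to $\ell$. The Cauchy–Schwarz inequality gives $\sum n_Q^2\le C(h/\ell)^2\sum n_{Q'}^2$, so the same bound holds. Averaging over translations of the tiling, we get, for all $R>0$,
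$$\Big\langle\sum_{j\ne l}\mathbb 1(|x_j-x_l|\le R)\Big\rangle\le CR^2T.\tag{3.3}$$
By the layer-cake formula, the proposition follows for radial nonincreasing $W_2$.

*Step 2: circles.* Let $\sigma_R$ be the uniform probability measure on the circle of radius $R\le1$, projected to $\mathbb T$. By superposition it suffices to prove $\langle\sum_{j\ne l}\sigma_R(x_j-x_l)\rangle\le CT$ for smooth states. Split the particles into two groups of nearly equal size, called $x$ and $y$. By symmetry, at the cost of a factor $4$, we need only count pairs with one particle in each group.

Freeze the $y$ particles. Tile $\mathbb T$ by squares $Q$ of side in $[R/2,R]$, and let $n_Q$ now count the $y$ particles in $Q$. For occupied squares set $\delta_Q=R/n_Q$. Write $\sigma_{R,\delta}=\delta^{-1}\int_R^{R+\delta}\sigma_{R'}\,dR'$. The one-dimensional trace inequality along rays and the diamagnetic inequality give, for $y\in Q$,
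$$\int|u|^2\,d\sigma_R(\cdot-y)\le2\int\sigma_{R,\delta_Q}(\cdot-y)|u|^2+\frac{C\delta_Q}R\int_{Q+B(0,2R)}|Du|^2 .$$
Since $n_Q\delta_Q=R$, the last terms sum over all $y$ to at most $C\|Du\|^2$. They contribute $CT$ in total.

It remains to bound the potential $\sum_QU_Q$ felt by the $x$ particles, where $U_Q=\sum_{y\in Q}\sigma_{R,\delta_Q}(\cdot-y)$. If $n_Q=1$, then $U_Q\le CR^{-2}\mathbb 1(|\cdot-y|\le2R)$, and these squares are handled by (3.3). The supports of the $U_Q$ have bounded overlap. So by (3.1) the other squares contribute at most $T+C\langle\sum_{n_Q\ge2}\|U_Q\|_{L^2(\mathbb R^2)}^2\rangle$.

The Bessel function satisfies $|J_0(t)|+|\int_t^{t'}J_0|\le Ct^{-1/2}$ for $0<t<t'$. Hence
$$|\hat\sigma_{R,\delta}(\xi)|^2\le \frac{C}{R|\xi|\,(1+\delta^2|\xi|^2)}.$$
The inverse Fourier transform of the right side is $CR^{-1}\int_0^\infty J_0(t|z|)(1+\delta^2t^2)^{-1}dt$. It is bounded by $CR^{-1}\min(|z|^{-1},\delta^{-1})$, because $J_0$ and its primitive are bounded. For $n_Q\ge2$, Plancherel's formula thus gives
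$$\|U_Q\|_2^2\le\frac{Cn_Q^2}{R^2}+\sum_{y\ne y'\in Q}\frac C{R|y-y'|}\le \sum_{y\ne y'\in Q}\frac C{R|y-y'|}.$$
The function $(R|z|)^{-1}\mathbb 1(|z|\le2R)$ is radial and nonincreasing, with integral $4\pi$. By Step 1, the expected sum over $Q$ is at most $CT$. ∎

## 4. Mean-field limit

In this section we prove Theorem 1.5.

### 4.1 Energy upper bound

Let $\theta$ minimise $\mathcal E_\nu$. Multiplying $\theta$ or $1-\theta$ by a constant, we obtain $\vartheta_N\in\mathcal D_{\nu_N}$ converging uniformly to $\theta$. Take Lieb's state associated with $\vartheta_N$. Its kinetic energy is $E_N^{\rm free}$. By (2.1), $\rho/d$ is uniformly bounded and converges to $q+\theta$ in $L^1$.

By (2.3), the function $N^{-2}(\rho\otimes\rho-\rho^{(2)})$ is nonnegative and uniformly bounded, and its integral is $1/N$. Its integral against any $L^1$ function therefore tends to $0$. This proves
$$E_N^0\le E_N^{\rm free}+NE^{\rm MF}(\nu)+o(N).\tag{4.1}$$

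### 4.2 Energy lower bound

We write $\mathrm d\Gamma(B)=\sum_jB_j$ and $\mu_N=d^{-1}\sum_j\delta_{x_j}$.

**Lemma 4.1 (Pauli principle).** *If a sequence of states $\Psi_N$ has $N_{\rm ex}=o(N)$, then every limit point of the law of $\mu_N$ is concentrated on $\{(q+\theta)\,dx:\theta\in\mathcal D_\nu\}$.*

*Proof.* For smooth $f\ge0$, let
$$X=d^{-1}\mathrm d\Gamma(f),\qquad Y=q\int f+d^{-1}\mathrm d\Gamma(\Pi_qf\Pi_q).$$
The spectrum of $Y$ lies within $o(1)$ of the interval $I=[q\int f,(q+1)\int f]$.

By (2.2), $f=\sum_{n\le q}\Pi_nf\Pi_n+P_>fP_>+O(\ell)$ in operator norm. The operators $\mathrm d\Gamma(P_>fP_>)$ and $\operatorname{Tr}(\Pi_nf)-\mathrm d\Gamma(\Pi_nf\Pi_n)$, $n<q$, lie between $0$ and $Cd$ and have expectation at most $CN_{\rm ex}$. Hence $\|(X-Y)\Psi_N\|\to0$.

Moreover $X$ and $Y$ are uniformly bounded, and $\|[X,Y]\|=O(1/N)$. By induction, $\|(X^k-Y^k)\Psi_N\|\to0$ for every $k$. Approximating $\operatorname{dist}(\cdot,I)$ by polynomials gives $\langle\operatorname{dist}(X,I)\rangle\to0$. Since $X=\int f\,d\mu_N$, we conclude by letting $f$ range over a countable dense set. ∎

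Fix $\epsilon>0$. Truncate $V$ and $w$ at heights $\pm\Lambda$ with $\Lambda$ large, and approximate the truncations in $L^2$ by smooth functions $V_\epsilon,w_\epsilon$. Note that
$$(w_--\Lambda)_+\le(W_1-\Lambda/2)_++(W_2-\Lambda/2)_+ .$$
We can thus arrange that $V-V_\epsilon$ and $w-w_\epsilon$ are at most $\epsilon$ in $L^1$, and that their negative parts are at most $\epsilon$ in the norms of Propositions 3.1 and 3.2. These propositions and (3.2) give, for every state of finite energy,
$$\frac{\langle\mathscr H_N\rangle-E_N^{\rm free}}N\ge(1-C\epsilon)\frac KN+\Big\langle\frac1\nu\int V_\epsilon\,d\mu_N+\frac1{\nu^2}\iint w_\epsilon\,d\mu_N^{\otimes2}\Big\rangle-C\epsilon-o(1).$$

Take $\epsilon$ small. Then $E_N^0$ is finite, and by (4.1) states of energy $E_N^0+o(N)$ have $K\le CN$. Therefore $N_{\rm ex}\le CN/\hbar b=o(N)$.

Pass to a subsequence along which the law of $\mu_N$ converges. By Lemma 4.1 the limit is described by a probability measure $\mathbb P$ on $\mathcal D_\nu$. On $\mathcal D_\nu$, replacing $(V_\epsilon,w_\epsilon)$ by $(V,w)$ changes the functional by $O(\epsilon)$. Letting $\epsilon\to0$, we obtain
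$$\liminf\frac{E_N^0-E_N^{\rm free}}N\ge\int\mathcal E_\nu\,d\mathbb P\ge E^{\rm MF}(\nu).\tag{4.2}$$

### 4.3 Conclusion

*Proof of Theorem 1.5.* The energy asymptotics and the concentration of $\mathbb P$ on minimisers follow from (4.1) and (4.2).

For optimality, choose $N_i\to\infty$ along which $\hbar^2N_i^{p-1}\le(i2^i)^{-p}$. Put
$$R_i^2=(i2^iN_i)^{-p},\qquad V=-\sum_i\,iN_i\,\mathbb 1_{B(0,R_i)} .$$
The $i$-th term has $L^p$ norm $\pi^{1/p}2^{-i}$, so $V\in L^p$. For $N=N_i$ large we have $R_i\le\ell$. A test function supported in $B(0,R_i)$ then shows that the lowest eigenvalue of $\mathscr L+V$ is at most $C\hbar^2R_i^{-2}-iN_i\le(C-i)N_i$. The other eigenvalues do not exceed those of $\mathscr L$. Hence $E_{N_i}^0-E_{N_i}^{\rm free}\le(C-i)N_i$. ∎

## 5. The homogeneous gas

### 5.1 Correlations

**Notation 5.1 (Truncated correlations).** For a phase-invariant state $\omega$ with one-body density matrix $\gamma$, set $\mathsf n(f)=a^*(f)a(f)$ and
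$$\kappa_\omega(f,g)=\omega\big(a^*(f)a^*(g)a(g)a(f)\big)-\langle f,\gamma f\rangle\langle g,\gamma g\rangle+|\langle f,\gamma g\rangle|^2 .$$

We have $|\kappa_\omega(f,g)|\le\|f\|^2\|g\|^2$, and $\kappa_\omega$ is locally Lipschitz in $(f,g)$, uniformly in $\omega$. It vanishes for quasi-free states. For a product of phase-invariant states on a direct sum, it is the sum of the contributions of the factors.

A state whose one-body density matrix is a projector is a pure quasi-free state. So $\mathcal S_0$ and $\mathcal S_1$ are singletons. Also, every $\omega\in\mathcal S_\theta$ is the product of its restriction to level $q$ with a quasi-free state. In particular $\kappa_\omega(f,g)=\kappa_\omega(\Pi_q^\infty f,\Pi_q^\infty g)$. For $f,g$ in level $q$, the CAR give
$$\kappa_\omega(f,g)=\operatorname{Cov}_\omega\big(\mathsf n(f),\mathsf n(g)\big)-\theta(1-\theta)|\langle f,g\rangle|^2.\tag{5.1}$$

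Let $k_x=\Pi_q^\infty(\cdot,x)$. By Bochner's theorem there is a finite positive measure $S_\omega$ with $\operatorname{Cov}_\omega(\mathsf n(k_x),\mathsf n(k_y))=\hat S_\omega(x-y)$. Then
$$\rho_\omega^{(2)}(z)-\Big(\frac{q+\theta}{2\pi}\Big)^2=\hat S_\omega(z)-\theta(1-\theta)|\Pi_q^\infty(z,0)|^2-|\gamma_\theta^\infty(z,0)|^2 .$$
Gaussians have positive Fourier transforms, so
$$G_t(\omega)\ge-C\min(1,1/t).\tag{5.2}$$
Thus $\mathcal W(\omega)\in[-C,+\infty]$ is well defined. By Tonelli's theorem,
$$\mathcal W(\omega)-e_{\rm HF}(q+\theta)=2\pi\int C_s|\xi|^{s-2}dS_\omega(\xi)-2\pi\theta(1-\theta)\int\frac{|\Pi_q^\infty(z,0)|^2}{|z|^s}dz.\tag{5.3}$$
The quasi-free state has energy $e_{\rm HF}$. Hence $-C\le e_{\rm xc}\le e_{\rm HF}$, and $e_{\rm xc}=e_{\rm HF}$ for $\theta\in\{0,1\}$.

### 5.2 Finite-range approximations

For $0\le\epsilon<1$ set
$$\mathcal W_\epsilon=c_s\int_\epsilon^{1/\epsilon}t^{s/2-1}G_t\,dt,\qquad e_\epsilon(\theta)=\inf_{\mathcal S_\theta}\mathcal W_\epsilon,$$
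so that $e_0(\theta)=e_{\rm xc}(q+\theta)$.

**Proposition 5.2 (Approximation from below).** *The map $(\epsilon,\theta)\mapsto e_\epsilon(\theta)$ is bounded below and lower semicontinuous.*

*Proof.* The set $\bigcup_\theta\mathcal S_\theta$ is weak-$*$ compact and metrisable. On it, $\theta$ and each $G_t$ are continuous, the latter by dominated convergence. By (5.2) and Fatou's lemma, $(\epsilon,\omega)\mapsto\mathcal W_\epsilon(\omega)$ is bounded below and lower semicontinuous. We conclude by compactness. ∎

Fix $\chi\in C_c^\infty(\mathbb R^2,[0,1])$ with $\sum_{v\in\mathbb Z^2}\chi(x-v)^2=1$. Put $\chi_M=\chi(\cdot/M)$ and $\zeta(z)=\int\chi(x)^2\chi(x-z)^2dx$. By choosing $\chi$ close to the indicator of the unit square, we can make $\zeta(0)=\int\chi^4$ arbitrarily close to $1$. Define
$$\mathcal C_M(\omega)=\frac{2\pi}{M^2}\iint\frac{\kappa_\omega(\chi_Mk_x,\chi_Mk_y)}{|x-y|^s}\,dx\,dy,\qquad\underline{\mathcal C}_M(\theta)=\inf_{\mathcal S_\theta}\mathcal C_M .$$

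**Proposition 5.3 (Approximation from above).** *The function $\underline{\mathcal C}_M$ is bounded, nonpositive and upper semicontinuous on $[0,1]$, and*
$$\limsup_{M\to\infty}\underline{\mathcal C}_M(\theta)\le\zeta(0)\,(e_{\rm xc}-e_{\rm HF})(q+\theta).$$

*Proof.* Boundedness follows from the bound on $\kappa_\omega$, and the quasi-free state gives $\underline{\mathcal C}_M\le0$. Mixing $\omega$ with the element of $\mathcal S_0$ or $\mathcal S_1$, with weight $t$, changes $\mathcal C_M$ by $O_M(t)$. Every filling close to $\theta$ is reached in this way with $t$ small, which proves upper semicontinuity.

Now fix $\omega\in\mathcal S_\theta$ with $\mathcal W(\omega)<\infty$, and let $f_x=\Pi_q^\infty\chi_Mk_x$. The Gaussian decay of $k_x$ gives
$$\|f_x-\chi_M(x)k_x\|+\|\mathsf n(f_x)-\chi_M(x)^2\mathsf n(k_x)\|\le CM^{-1}e^{-|x|/M}.\tag{5.4}$$
Since $|z|^{-s}$ is positive definite, the formula
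$$\|O\|_M^2=\frac{2\pi}{M^2}\iint|x-y|^{-s}\operatorname{Cov}_\omega(O_x,O_y)\,dx\,dy$$
defines a seminorm on families of self-adjoint operators $O_x$. By (5.4),
$$\|\mathsf n(f_x)-\chi_M(x)^2\mathsf n(k_x)\|_M^2\le CM^{-4}M^{4-s}\to0 .$$
On the other hand,
$$\|\chi_M(x)^2\mathsf n(k_x)\|_M^2=2\pi\int|z|^{-s}\zeta(z/M)\hat S_\omega(z)\,dz=2\pi\int\big(C_s|\cdot|^{s-2}*\varphi_M\big)\,dS_\omega .$$
Here $\varphi_M=(2\pi)^{-2}M^2\hat\zeta(M\cdot)$ is a Schwartz approximate identity of mass $\zeta(0)$. The Hardy–Littlewood maximal function of $|\xi|^{s-2}$ is at most $C|\xi|^{s-2}$, which is $S_\omega$-integrable by (5.3). Dominated convergence and the triangle inequality therefore give
$$\|\mathsf n(f_x)\|_M^2\longrightarrow2\pi\zeta(0)\int C_s|\xi|^{s-2}dS_\omega .$$
Finally, substitute $x=Mx'$ and $y=x+z$. Then (5.4) and Fatou's lemma give
$$\liminf_{M\to\infty} M^{-2}\iint\frac{|\langle f_x,f_y\rangle|^2}{|x-y|^s}\,dx\,dy\ge\zeta(0)\int\frac{|\Pi_q^\infty(z,0)|^2}{|z|^s}\,dz .$$
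By (5.1) and (5.3), $\limsup\mathcal C_M(\omega)\le\zeta(0)(\mathcal W(\omega)-e_{\rm HF})$. It remains to minimise over $\omega$. ∎

## 6. Second order of the energy

In this section the assumptions of Theorem 1.6 are in force.

### 6.1 Expansion around the minimiser

**Lemma 6.1 (Mean-field minimisers).** *The minimiser $\theta_N$ of $\mathcal E_{\nu_N}$ is unique, and $\theta_N\to\theta_*$ in $L^2$. There are constants $\lambda_N$ such that*
$$\Phi_N=V+\frac2{\nu_N}w_s*\theta_N-\lambda_N$$
*satisfies $\theta_N=0$ on $\{\Phi_N>0\}$ and $\theta_N=1$ on $\{\Phi_N<0\}$. The sequence $\Phi_N$ is bounded in $L^\infty$ and relatively compact in $H^{2-s}$.*

The proof is in the appendix. In particular $\int\Phi_N\theta_N=-\int(\Phi_N)_-$.

Let $\varrho=d\,(q+\theta_N)$. For any state on Fock space define
$$F[g]=\iint g(x-y)\big(\rho^{(2)}(x,y)-2\rho(x)\varrho(y)+\varrho(x)\varrho(y)\big)dx\,dy,\qquad\mathcal F=\int\Phi_N(\rho-\varrho)+\frac{F[w_s]}N .$$
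For an $N$-particle state, expanding the square gives
$$\langle\mathscr H_N\rangle=E_N^{\rm free}+NE^{\rm MF}(\nu_N)+K+\mathcal F+\frac1{N(N-1)}\iint w_s\rho^{(2)}.\tag{6.1}$$
The last term is at least $-C$. It is $O(1)$ when $K=0$, since then $\rho^{(2)}\le Cd^2$. We abbreviate
$$\mathcal J=\frac1\nu\int_{\mathbb T}e_{\rm xc}(q+\theta_*).$$

### 6.2 Energy upper bound

**Proposition 6.2 (Upper bound).** *There are $N$-particle states with $K=0$ and $\mathcal F\le\ell^{-s}(\mathcal J+o(1))$.*

We first build a state on Fock space and then correct its particle number by the following lemma, proved in the appendix. Let $\mathfrak h=\operatorname{Ran}\Pi_q$ and $N_q=N-qd$. States on the Fock space of $\mathfrak h$ are always completed by full lower levels.

**Lemma 6.3 (Fixing the particle number).** *Let $\Xi$ be a phase-invariant state on the Fock space of $\mathfrak h$, with one-body density matrix $\gamma_q$. Assume that*

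1. *$|\operatorname{Tr}\gamma_q-N_q|\le1$ and $\operatorname{Tr}\gamma_q(1-\gamma_q)\ge cd$;*
2. *$\operatorname{Var}\mathrm d\Gamma(P)\le Cd$ for every orthogonal projector $P$ in $\mathfrak h$;*
3. *$\int\Phi_N(\rho-\varrho)=o(\ell^{-s})$ and $F[w_s]=O(d\ell^{-s})$.*

*Then there is an $N$-particle state $\Xi'$ with $K=0$ and $\mathcal F(\Xi')\le\mathcal F(\Xi)+o(\ell^{-s})$.*

*Proof of Proposition 6.2.* We fix $\chi$ and $M$. Constants may depend on them until the last step.

*Step 1: the trial state.* Let $m=\lfloor1/(M\ell)\rfloor$ and $h=1/m$, so that $h/\ell\to M$. Let $x_\alpha$ be the $m^2$ points of a grid of mesh $h$ on $\mathbb T$, whose origin is chosen in Step 2. Set
$$\chi_\alpha=\chi\Big(\frac{\cdot-x_\alpha}h\Big),\qquad\mathcal Af=\sum_\alpha\chi_\alpha^2\,h^{-2}\!\int\chi_\alpha^2f,\qquad\theta_\alpha=h^{-2}\!\int\chi_\alpha^2\theta_N,\qquad\vartheta=\mathcal A\theta_N\in\mathcal D_{\nu_N}.$$
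The operator $\mathcal A$ is a self-adjoint contraction on $L^2$, and $\|\mathcal Af-f\|_2\le Ch\|\nabla f\|_2$ by Poincaré's inequality. Both $\vartheta$ and the step function with values $\theta_\alpha$ converge to $\theta_*$ in $L^2$, whatever the origin.

Choose $\omega_\alpha\in\mathcal S_{\theta_\alpha}$ with $\mathcal C_M(\omega_\alpha)\le\underline{\mathcal C}_M(\theta_\alpha)+1/N$. Let $\tilde\omega_\alpha$ be the product of its restriction to level $q$ with the quasi-free state that has occupation $\theta_\alpha$ in all other levels. This state has the same $\kappa$ as $\omega_\alpha$, and its one-body density matrix is $\theta_\alpha\mathrm{Id}$.

Let $U_\alpha$ be the unitary on $L^2(\mathbb R^2)$ that magnetically translates $x_\alpha$ to $0$ and then rescales $\ell$ to $1$. Since $\sum\chi_\alpha^2=1$, the map $u\mapsto(U_\alpha\chi_\alpha u)_\alpha$ is an isometry of $\mathfrak h$ into $\bigoplus_\alpha L^2(\mathbb R^2)$. Let $\Xi$ be the pull-back of the product state $\bigotimes_\alpha\tilde\omega_\alpha$ by this isometry. Then
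$$\gamma_q=\Pi_q\vartheta\Pi_q,\qquad\kappa_\Xi(u,u')=\sum_\alpha\kappa_{\omega_\alpha}(U_\alpha\chi_\alpha u,U_\alpha\chi_\alpha u').\tag{6.2}$$
With $\gamma=P_<+\gamma_q$ and $\kappa(x,y)=\kappa_\Xi(\Pi_q(\cdot,x),\Pi_q(\cdot,y))$, we have
$$F[w_s]=\iint w_s\,(\rho-\varrho)^{\otimes2}-\iint w_s|\gamma|^2+\iint w_s\,\kappa .$$

*Step 2: the linear and direct terms.* By (2.1), $\rho-\varrho=d\,\mathcal B\theta_N+O(e^{-cd})$, where $\mathcal Bf=\eta_q*\mathcal Af-f$. Since $0\le\theta_N+\mathcal B\theta_N\le1$, Lemma 6.1 gives $\int\Phi_N\mathcal B\theta_N\ge0$.

Averaged over the origin of the grid, $\mathcal A$ becomes convolution with the even probability density $h^{-2}\zeta(\cdot/h)$. So $\mathcal B$ becomes a Fourier multiplier bounded by $C\min(1,\ell^2|\xi|^2)$. The function $\ell^{s-2}\min(1,\ell^2|\xi|^2)$ is at most $|\xi|^{2-s}$ and tends to $0$ pointwise. As $\Phi_N$ is relatively compact in $H^{2-s}$, the average of $\int\Phi_N\mathcal B\theta_N$ is $o(\ell^{2-s})$. We fix an origin at which this quantity does not exceed its average. Then
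$$\int\Phi_N(\rho-\varrho)=o(\ell^{-s}).\tag{6.3}$$

Next, both $\mathcal B$ and $\mathcal B^*$ are bounded on $L^2$ and have norm $O(\ell)$ from $H^1$ to $L^2$. Let $\beta=1-s/2\in(0,1)$. By interpolation and duality, $\|\mathcal Bf\|_{H^{-\beta}}\le C\ell^\beta\|f\|_2$. For smooth $f$ this norm is $O(\ell)$. Since $\theta_N$ converges in $L^2$, it follows that $\|\mathcal B\theta_N\|_{H^{-\beta}}=o(\ell^\beta)$. Hence
$$\iint w_s\,(\rho-\varrho)^{\otimes2}=o(d^2\ell^{2-s})=o(d\ell^{-s}).\tag{6.4}$$

*Step 3: exchange and correlation.* By (2.1),
$$|\gamma(x,y)-P_<(x,y)-\theta_*(x)\Pi_q(x,y)|\le Cd\,e^{-c|x-y|^2/\ell^2}\delta_N(x),$$
where $\delta_N(x)=d\int e^{-c|x-z|^2/\ell^2}|\vartheta(z)-\theta_*(x)|\,dz$ is bounded and tends to $0$ in $L^1$. Therefore
$$-\iint w_s|\gamma|^2=d\ell^{-s}\Big(\int e_{\rm HF}(q+\theta_*)+o(1)\Big).\tag{6.5}$$

Write $x=x_\alpha+\ell x'$ in the period cell centred at $x_\alpha$. Up to a phase and an error $O(e^{-cd})$, the vector $\ell\,U_\alpha\chi_\alpha\Pi_q(\cdot,x)$ equals $\chi_{h/\ell}\,k_{x'}$. Its norm decays like a Gaussian in $x'$. Also $\ell^sw_s(\ell z)=|z|^{-s}+O(\ell^s)$ on the period cell. So by (6.2) the cell $\alpha$ contributes $\ell^{-s}\big(\frac{M^2}{2\pi}\mathcal C_M(\omega_\alpha)+o(1)\big)$ to $\iint w_s\kappa$, uniformly in $\alpha$.

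Now $m^2M^2/2\pi\sim d$, and $\underline{\mathcal C}_M$ is bounded and upper semicontinuous. Summing over $\alpha$ gives
$$\iint w_s\,\kappa\le d\ell^{-s}\Big(\int\underline{\mathcal C}_M(\theta_*)+o(1)\Big),\tag{6.6}$$
and the left side is $O(d\ell^{-s})$.

*Step 4: the particle number.* Suppose first that $\theta_*\in\{0,1\}$ almost everywhere. Then $e_{\rm xc}(q+\theta_*)=e_{\rm HF}(q+\theta_*)$, and we use Lieb's state associated with $\vartheta$ instead of $\Xi$. The difference between the two sides of (2.3) has integral at most $N$, and $w_s\ge-C$. So (6.3)–(6.5) prove the proposition in this case.

Otherwise we check the hypotheses of Lemma 6.3. The third follows from Steps 2 and 3. The first follows from (2.1) and
$$\operatorname{Tr}\gamma_q(1-\gamma_q)\ge\operatorname{Tr}\Pi_q\vartheta(1-\vartheta)=d\Big(\int\theta_*(1-\theta_*)+o(1)\Big).$$
For the second, let $(u_i)$ be an orthonormal basis of $\operatorname{Ran}P$. By (6.2),
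$$\operatorname{Var}\mathrm d\Gamma(P)\le d+\sum_{i,j}|\kappa_\Xi(u_i,u_j)|\le d+\sum_\alpha\big(\operatorname{Tr}\chi_\alpha^2\Pi_q\big)^2\le Cd .$$
We thus obtain $N$-particle states with $K=0$ and
$$\limsup\ell^s\mathcal F\le\frac1\nu\int\big(e_{\rm HF}(q+\theta_*)+\underline{\mathcal C}_M(\theta_*)\big).$$
Let $M\to\infty$, using Proposition 5.3 and Fatou's lemma for $-\underline{\mathcal C}_M\ge0$. Then let $\zeta(0)\to1$. A diagonal argument concludes. ∎

### 6.3 Energy lower bound

**Proposition 6.4 (Lower bound).** *If $\hbar b\ge C_0$, every sequence of $N$-particle states $\Psi_N$ satisfies $\liminf\ell^s(K+\mathcal F)\ge\mathcal J$.*

*Proof.* We pass to a subsequence realising the lower limit, and may assume $K+\mathcal F\le C\ell^{-s}$.

*Step 1: the one-body term.* We have $\operatorname{Tr}(\Pi_q\Phi_N\Pi_q\gamma)\ge-\operatorname{Tr}\Pi_q(\Phi_N)_-$. Apply Lemma 2.2 with $\beta=\min(1,2-s)$, for which $d\ell^{2\beta}=o(\ell^{-s})$. With (2.1) and Lemma 6.1 this gives
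$$\int\Phi_N(\rho-\varrho)\ge-(1+\|\Phi_N\|_\infty)N_{\rm ex}-o(\ell^{-s})\ge-\frac K2-o(\ell^{-s}),\tag{6.7}$$
provided $\hbar b\ge1+\|\Phi_N\|_\infty$. This condition fixes $C_0$.

*Step 2: reduction to a finite range.* Let $g_t(x)=\sum_{v\in\mathbb Z^2}e^{-t|x+v|^2/\ell^2}$ and $\tilde g_t=g_t-\pi\ell^2/t$. Then
$$F[w_s]=c_s\ell^{-s}\int_0^\infty t^{s/2-1}F[\tilde g_t]\,dt .$$
The Fourier coefficients of $\tilde g_t$ are nonnegative and $\tilde g_t(0)\le C$. Hence, for each $\xi\in2\pi\mathbb Z^2\setminus\{0\}$,
$$F[\tilde g_t]\ge\hat g_t(\xi)\,|\hat\rho(\xi)-\hat\varrho(\xi)|^2-CN.\tag{6.8}$$
Since $F[1]=-N$ and $g_t\ge0$, we also have
$$F[\tilde g_t]\ge F[g_t]\ge-2N\|g_t*\varrho\|_\infty\ge-CN/t.\tag{6.9}$$
It follows that $F[w_s]\ge-CN\ell^{-s}$ and, for $0<\epsilon<1$,
$$\frac{\ell^s}dF[w_s]\ge c_s\int_\epsilon^{1/\epsilon}t^{s/2-1}\frac{F[g_t]}d\,dt-C\big(\epsilon^{s/2}+\epsilon^{1-s/2}\big).\tag{6.10}$$

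Combining the first of these bounds with (6.7) yields $K\le C\ell^{-s}=o(N)$ and $F[w_s]\le CN\ell^{-s}$. In particular $\operatorname{Tr}|\mathcal R|=o(d)$ by Lemma 2.2, and $\rho/d$ is bounded in $L^2$ by (3.1) and (3.2).

Integrate (6.8) over $t\le1$ and (6.9) over $t\ge1$. This gives $|\hat\rho(\xi)-\hat\varrho(\xi)|^2\le C_\xi N\ell^{-s}=o(d^2)$ for each fixed $\xi$. Therefore
$$\rho/d\rightharpoonup q+\theta_*\quad\text{weakly in }L^2.\tag{6.11}$$

*Step 3: local states.* Partition $\mathbb T$ into equal dyadic squares $B$, and let $\theta_B$ be the mean of $\theta_*$ on $B$. For a Schwartz function $\phi$ on $\mathbb R^2$, set
$$J_z\phi=\sum_{v\in\mathbb Z^2}\tau_v\tau_z\big[\ell^{-1}\phi(\cdot/\ell)\big].$$
Then $\Pi_nJ_z=J_z\Pi_n^\infty$, and $\langle J_z\phi,J_z\phi'\rangle\to\langle\phi,\phi'\rangle$ uniformly in $z$. Write $a^\#$ for $a$ or $a^*$. After a diagonal extraction, the limits
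$$\omega_B\big(a^\#(\phi_1)\cdots a^\#(\phi_k)\big)=\lim_{N\to\infty}\frac1{|B|}\int_B\big\langle\Psi_N,\,a^\#(J_z\phi_1)\cdots a^\#(J_z\phi_k)\Psi_N\big\rangle\,dz$$
exist and define a phase-invariant state on the CAR algebra. We claim that $\omega_B\in\mathcal S_{\theta_B}$.

We have $J_z\tau_y^\infty=J_{z+\ell y}$ up to a phase, and shifting $B$ by $\ell y$ changes it by a set of measure $O(\ell)$. So $\omega_B$ is invariant under magnetic translations.

Young's inequality gives $\int_{\mathbb T}|J_z\phi\rangle\langle J_z\phi|\,dz\le\ell^2\|\phi\|_1^2$. Hence
$$\int_{\mathbb T}|\langle J_z\phi,\mathcal RJ_z\phi\rangle|\,dz\le C\ell^2\operatorname{Tr}|\mathcal R|\to0 .$$
The one-body density matrix of $\omega_B$ is therefore $P_<^\infty$ plus an operator on level $q$. This operator commutes with the magnetic translations, which act irreducibly on level $q$, so it is a scalar. To identify it, take $\phi=k_0$, for which $J_z\phi=\ell\,\Pi_q(\cdot,z)$ up to a phase. By (6.11) and $\operatorname{Tr}|\mathcal R|=o(d)$, the density of $\Pi_q\gamma\Pi_q$ divided by $d$ converges weakly to $\theta_*$. So the scalar is $\theta_B$, which proves the claim.

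*Step 4: passing to the limit.* Fix $t$ and let $f(x)=e^{-t|x|^2}$. Recall that
$$e^{-t|x-y|^2}=\frac{4t}\pi\int f(x-z)^2f(y-z)^2\,dz .$$
Let $(u_i)\subset C_c^\infty$ be an orthonormal basis of $L^2(\mathbb R^2)$. For fixed $k$ and large $N$, Bessel's inequality gives
$$\iint g_t\,\rho^{(2)}\ge\frac{4t}{\pi\ell^2}\int_{\mathbb T}\sum_{i,j\le k}\big\|a\big(J_z(fu_j)\big)\,a\big(J_z(fu_i)\big)\Psi_N\big\|^2dz .$$
Let $N\to\infty$ and then $k\to\infty$. Using Parseval's identity and $\ell^{-2}=2\pi d$, we obtain
$$\liminf\frac1d\iint g_t\,\rho^{(2)}\ge\sum_B|B|\;2\pi\int e^{-t|z|^2}\rho^{(2)}_{\omega_B}(z)\,dz .$$
Moreover $g_t*\varrho\to(q+\theta_*)/2t$ in $L^2$. By (6.11), the two other terms of $F[g_t]/d$ together tend to $-\frac1{2t}\int(q+\theta_*)^2$. Hence
$$\liminf\frac{F[g_t]}d\ge\sum_B|B|\,G_t(\omega_B)-\frac1{2t}\sum_B\int_B|\theta_*-\theta_B|^2 .$$
Insert this in (6.10). Fatou's lemma applies by (6.9), and gives
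$$\liminf\frac{\ell^s}dF[w_s]\ge\sum_B|B|\,e_\epsilon(\theta_B)-C_\epsilon\sum_B\int_B|\theta_*-\theta_B|^2-C\big(\epsilon^{s/2}+\epsilon^{1-s/2}\big).$$
Now refine the partition, and then let $\epsilon\to0$. By Proposition 5.2 and Fatou's lemma, the left side is at least $\int e_{\rm xc}(q+\theta_*)$. Together with (6.7) and $d/N\to1/\nu$, this proves the proposition. ∎

### 6.4 Conclusion

*Proof of Theorem 1.6.* Insert Propositions 6.2 and 6.4 in (6.1). ∎

*Proof of Corollary 1.7.* Take $V=0$, so that $\theta_*=\nu-q$ and $E^{\rm MF}=0$. The states in the corollary are exactly those with $K=0$. They do not depend on $\hbar$ at fixed $d$, so we may take $\hbar b\ge C_0$. The result then follows from (6.1) and Propositions 6.2 and 6.4. ∎

## 7. Appendix: technical proofs

*Proof of Lemma 6.1.* Since $\hat w_s>0$ away from $0$, the functional is strictly convex on $\mathcal D_{\nu_N}$, so the minimiser is unique. It also minimises the linear functional $\theta\mapsto\int(V+\frac2{\nu_N}w_s*\theta_N)\theta$ on $\mathcal D_{\nu_N}$. The bathtub principle then gives $\lambda_N$ with $|\lambda_N|\le\|V\|_\infty+2\|w_s\|_1/\nu_N$. Define $\Phi_*$ from $\theta_*$ in the same way.

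For the convergence we use an $L^1$ contraction argument in the manner of [BS]. Let $\Lambda=C_s^{-1}(-\Delta)^{1-s/2}$ and $u=(\nu_N\Phi_N-\nu\Phi_*)/2$. Then
$$\Lambda u=\theta_N-\theta_*+(\nu_N-\nu)\big(\tfrac12\Lambda V-1\big).$$
Where $u>0$, either $\Phi_N>0$ or $\Phi_*<0$, so $\theta_N\le\theta_*$. Similarly $\theta_N\ge\theta_*$ where $u<0$.

Set $\varsigma=\operatorname{sgn}u$ where $u\ne0$, and $\varsigma=\operatorname{sgn}(\theta_*-\theta_N)$ elsewhere. Then $\varsigma u=|u|$ and $\varsigma(\theta_N-\theta_*)=-|\theta_N-\theta_*|$. The semigroup $e^{-t\Lambda}$ contracts $L^1$, so
$$\int\varsigma\,\Lambda u=\lim_{t\to0}\frac1t\int\varsigma\,(u-e^{-t\Lambda}u)\ge0 .$$
Hence $\|\theta_N-\theta_*\|_1\le|\nu_N-\nu|(1+\|\Lambda V\|_1)\to0$. Convergence in $L^2$ follows because $0\le\theta_N\le1$. This gives the compactness of $\Phi_N$ in $H^{2-s}$. ∎

*Proof of Lemma 6.3.* We use a small set of orbitals as a reservoir. Primes denote quantities computed in $\Xi'$.

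*Construction.* Let $(u_i,\varepsilon_i)$ be the eigenpairs of $\Pi_q\Phi_N\Pi_q$ on $\mathfrak h$, and let $\mathsf n_i=\mathsf n(u_i)$. We have
$$\sum_i\langle\mathsf n_i\rangle(1-\langle\mathsf n_i\rangle)\ge\operatorname{Tr}\gamma_q(1-\gamma_q)\ge cd .$$
So for some $c_1>0$ we can choose a set $I$ of $k=\lfloor d^{1/2+s/16}\rfloor$ indices with $c_1\le\langle\mathsf n_i\rangle\le1-c_1$. Note that $d=o(k^2)$ and $k^{2-s/2}=o(d)$.

Let $P$ be the projector on the span of the $u_i$ with $i\notin I$, and let $\mathcal N_P=\mathrm d\Gamma(P)$. The mean of $\mathcal N_P$ lies in $[N_q-k,N_q]$, at distance at least $c_1k-1$ from the endpoints. Its variance is $O(d)$. By Chebyshev's inequality, the event $N_q-k\le\mathcal N_P\le N_q$ has probability $1-o(1)$.

Restrict $\Xi$ to the Fock space of $P\mathfrak h$ and condition on this event. In each sector, fill the first $N_q-\mathcal N_P$ orbitals of $I$ and leave the others empty. This defines an $N$-particle state $\Xi'$ with $K=0$ and $\operatorname{Tr}|\gamma_q'-\gamma_q|=o(d)$. For every observable $O\ge0$ of $P\mathfrak h$ that commutes with $\mathcal N_P$,
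$$\langle O\rangle'\le(1+o(1))\langle O\rangle.\tag{A1}$$

*The linear term.* The operator
$$Z=\sum_{\varepsilon_i\ge0}\varepsilon_i\mathsf n_i+\sum_{\varepsilon_i<0}|\varepsilon_i|(1-\mathsf n_i)\ge0$$
equals $\mathrm d\Gamma(\Pi_q\Phi_N\Pi_q)$ plus the constant $\operatorname{Tr}(\Pi_q\Phi_N\Pi_q)_-\le\operatorname{Tr}\Pi_q(\Phi_N)_-$. By (2.1) and Lemma 6.1,
$$\langle Z\rangle\le\int\Phi_N(\rho-\varrho)+o(1)=o(\ell^{-s}).$$
The choice of $I$ gives $\sum_{i\in I}|\varepsilon_i|\le\langle Z\rangle/c_1$. With (A1) we get $\langle Z\rangle'=o(\ell^{-s})$. So the linear term of $\mathcal F$ changes by $o(\ell^{-s})$.

*The interaction.* Let $\mathsf n_x=\mathsf n(\Pi_q(\cdot,x))$ and $\sigma(x)=\varrho(x)-P_<(x,x)$. For a family of self-adjoint operators $O_x$, set
$$Q[O]=\iint w_s(x-y)\,O_xO_y\,dx\,dy=\sum_{\xi\ne0}\hat w_s(\xi)\,\hat O(\xi)^*\hat O(\xi)\ge0 .$$
For any state with full lower levels and empty higher levels, the CAR give
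$$F[w_s]=\langle Q[\mathsf n-\sigma]\rangle-\operatorname{Tr}X\gamma_q-\iint w_s|P_<|^2,$$
where $X$ has kernel $w_s(x-y)(\Pi_q+2P_<)(x,y)$. By the Schur test, $\|X\|\le C\ell^{-s}$. Thus $\operatorname{Tr}X\gamma_q$ changes by $o(d\ell^{-s})$. Also $\langle Q[\mathsf n-\sigma]\rangle=O(d\ell^{-s})$ in the state $\Xi$.

Write $\mathsf n_x=\mathsf n^P_x+\mathsf r_x$, with $\mathsf n_x^P=\mathsf n(P\,\Pi_q(\cdot,x))$. We have two bounds on the remainder.

First, $\hat{\mathsf r}(\xi)$ is the second quantisation of $B-PBP$, with $B=\Pi_qe^{-i\xi\cdot x}\Pi_q$. This operator has trace norm at most $2k$, so $\|\hat{\mathsf r}(\xi)\|\le2k$.

Second, $\|\mathsf r_x\|^2\le Cd\sum_{i\in I}|u_i(x)|^2$. By Parseval's identity, $\sum_\xi\hat{\mathsf r}(\xi)^*\hat{\mathsf r}(\xi)=\int\mathsf r_x^2\,dx\le Cdk$.

We use the first bound for $|\xi|^2\le d/k$ and the second for $|\xi|^2>d/k$. This gives
$$Q[\mathsf r]\le Cd^{s/2}k^{2-s/2}=o(d\ell^{-s}).$$
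Finally, $\langle Q[\cdot]\rangle^{1/2}$ is a seminorm in each state, and (A1) applies to $Q[\mathsf n^P-\sigma]$. Two applications of the triangle inequality give
$$\langle Q[\mathsf n-\sigma]\rangle'\le\langle Q[\mathsf n-\sigma]\rangle+o(d\ell^{-s}).$$
So $F[w_s]/N$ increases by at most $o(\ell^{-s})$, which completes the proof. ∎
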